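\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\F{\mathcal F}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\si{{\sigma}}
\DeclareMathOperator{\RE}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of norm inflation for periodic NLS]{A short proof of
norm inflation with infinite loss of regularity for periodic NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carles and Kappeler
on norm inflation with infinite loss of regularity for nonlinear
Schr\"odinger equations on $\T^d$. It consists of one contraction argument
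and the positivity of the Fej\'er kernel, and treats all dimensions and all
odd powers by the same inequality. For the cubic equation on the circle, this
inequality also extends the range of Sobolev indices from $s<-2/3$ to
$s<-1/2$, which is optimal up to the endpoint.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent Let $d,\si\ge1$ be integers, $\mu=\pm1$, and $\T=\R/2\pi\Z$. This
paper deals with the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
  i\partial_t\psi+\frac12\Delta\psi=\mu|\psi|^{2\si}\psi,\qquad x\in\T^d,
\end{equation}
and, when $\si=1$, with its renormalized form
\begin{equation}\label{eq:ren}
  i\partial_t\psi+\frac12\Delta\psi=\mu|\psi|^2\psi
  -\frac{2\mu}{(2\pi)^d}\Big(\int_{\T^d}|\psi(t,x)|^2dx\Big)\psi .
\end{equation}
We write $f=\sum_{k\in\Z^d}\hat f(k)e^{ik\cdot x}$ and call $\hat f(0)$ the
zero mode of $f$. For $s\in\R$ and $p\in[1,\infty]$, the Fourier--Lebesgue
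norms are
\begin{equation*}
  \|f\|_{\F L^{s,p}}=\big\|(1+|k|^2)^{s/2}\hat f(k)\big\|_{\ell^p(\Z^d)},
\end{equation*}
the case $p=2$ being the norm of $H^s(\T^d)$. Our purpose is to give an
elementary proof of the main result of \cite{CK17}.

\begin{theorem}[Carles--Kappeler]\label{theo:main}
Consider either \eqref{eq:nls}, or \eqref{eq:ren} with $\si=1$. Suppose that

$(i)$ $d\si\ge2$ and $s<0$, or

$(ii)$ $d=\si=1$ and $s<-2/3$.

\noindent Then there are positive times $t_n\to0$ and solutions
$\psi_n\in C^\infty([0,t_n]\times\T^d)$ such that, for all $r\in\R$ and all
$p\in[1,\infty]$,
\begin{equation*}
  \|\psi_n(0)\|_{\F L^{s,p}}\to0\quad\text{and}\quad
  \|\psi_n(t_n)\|_{\F L^{r,p}}\to\infty\qquad\text{as }n\to\infty .
\end{equation*}
\end{theorem}

\noindent With other initial data, the same argument gives more on the circle.

\begin{theorem}\label{theo:half}
If $d=\si=1$, the conclusion of Theorem~\ref{theo:main} holds for every
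$s<-1/2$, for both equations.
\end{theorem}

\noindent As in \cite{CK17}, a priori estimates are ruled out at once.

\begin{corollary}
Let $d,\si,s$ be as in Theorem~\ref{theo:main} or Theorem~\ref{theo:half}, and
let $r\in\R$, $p_1,p_2\in[1,\infty]$, $T>0$. For neither equation is there a
continuous function $G$ on $[0,\infty)$ such that
\begin{equation*}
  \|\psi(t)\|_{\F L^{r,p_2}}\le G\big(\|\psi(0)\|_{\F L^{s,p_1}}\big)
\end{equation*}
for all $t\in(0,T]$ and all smooth solutions $\psi$ on $[0,t]$.
\end{corollary}

\smallbreak
\noindent{\em Comments:} For $r=s$, the behavior in Theorem~\ref{theo:main} is
norm inflation in the sense of Christ, Colliander, and Tao \cite{CCT}. One
speaks of infinite loss of regularity because $r$ is arbitrary. The sequences
constructed below do not depend on $s$ either.

The exponent $-1/2$ in Theorem~\ref{theo:half} cannot be raised. Indeed,
Killip, Vi\c{s}an, and Zhang \cite{KVZ18} proved that for $-1/2<s<0$, smooth
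solutions of the cubic equation whose data lie in a bounded subset of
$H^s(\T)$ stay in a bounded subset of $H^s(\T)$. We do not treat the endpoint
$s=-1/2$.

\smallbreak
\noindent{\em Method of proof:} It is enough to make the zero mode of $\psi$
large. Its time derivative is $-i\mu$ times the mean of $|\psi|^{2\si}\psi$. On
the time interval given by the contraction principle, we may replace $\psi$ in
this mean by the free solution. If the Fourier coefficients of the data are
nonnegative, the result is a sum of exponentials $e^{-i\omega t}$ with
nonnegative coefficients, one for each interaction of frequencies that produces
the frequency $0$.

The main point is to \emph{average the zero mode in time}, instead of
evaluating it at a given time. Each exponential is then integrated twice, and
\begin{equation}\label{eq:fejer}
  \RE\int_0^T(T-t)e^{-i\omega t}\,dt=\frac{1-\cos\omega T}{\omega^2}\ge0
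  \qquad\text{for all }\omega\in\R,
\end{equation}
with the value $T^2/2$ at $\omega=0$. Thus all interactions, resonant or not,
contribute with the same sign, and we may discard all of them but one. Each
case of Theorem~\ref{theo:main} comes down to writing one tuple of
frequencies.

\smallbreak
\noindent{\em Related work:} The proof in \cite{CK17} rescales the equation and
applies the weakly nonlinear geometric optics of \cite{CDS10,CDS12}. It
requires solving a resonant system for the amplitudes, estimating the
nonresonant terms, and constructing a second order corrector when $d=\si=1$.
The argument closest to ours is due to Kishimoto
\cite[Proposition~A.1]{Ki19}, who works in Sobolev spaces and also covers
nonperiodic domains. Following Bejenaru--Tao \cite{BT06} and Iwabuchi--Ogawa
\cite{IO15}, he expands the solution in a power series of the data, bounds all
its terms in a modulation space by means of a combinatorial recursion, and
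shows that the first nonlinear term dominates. The proof below needs neither an
approximate system nor a series, and it does not separate resonant from
nonresonant terms.

Several of our ingredients are borrowed. The creation of the zero mode is the
mechanism of \cite{CDS12,CK17}, and the comparison with the first Picard
iterate is the idea of \cite{BT06,IO15,Ki19}. The Wiener algebra is used in
\cite{CDS10,CK17,Oh17}. The frequencies in Section~\ref{sec:proof} all appear
in \cite{CK17}, which takes the square from \cite{CDS12} and the tuple
$(1,3,1,3,4)$ from \cite{GT12}; see also \cite[Appendix~A]{Ki19}. The passage
from \eqref{eq:nls} to \eqref{eq:ren} by a change of phase is as in
\cite{Ki19,OW18}. Finally, \eqref{eq:fejer} is the positivity of the Fej\'er
kernel. Its use on exponential sums with nonnegative coefficients is a
classical device going back to Wiener (see \cite[Chapter~7]{Mo94}), and it
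serves in \cite{HK24} to prove Strichartz estimates. What we add is its
application to the zero mode, and the data and weight of
Section~\ref{sec:half}.

For the cubic equation on the circle, norm inflation from $H^s$ to $H^s$ is
known for $s\le-1/2$ \cite{Ki19,Oh17,OW18}. Infinite loss of regularity was
obtained for $s<-2/3$ in \cite{CK17,Ki19}, and near arbitrary data in
\cite{BH23}. This gap is pointed out in \cite[Section~1.2]{Ca26}, and the range
$s<-1/2$ is anticipated for the line in \cite{BC20}. To our knowledge,
Theorem~\ref{theo:half} is new.

\smallbreak
\noindent{\em Organisation:} Section~\ref{sec:zero} establishes the lower bound
for the zero mode. Theorem~\ref{theo:main} is deduced from it in
Section~\ref{sec:proof}, and Theorem~\ref{theo:half} in
Section~\ref{sec:half}. None of the results cited above is used in the proofs.

\section{A lower bound for the zero mode}
\label{sec:zero}

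\subsection{Functional setting}

Put $q=2\si+1$, $F(f)=|f|^{2\si}f$, and $U(t)=e^{it\Delta/2}$. We use the Banach
space $W$ defined by the weighted Wiener norm
\begin{equation*}
  \|f\|=\sum_{k\in\Z^d}w(k)|\hat f(k)|,
\end{equation*}
where $w$ satisfies, for some $K>0$ and all $k,j_1,\dots,j_q\in\Z^d$,
\begin{equation}\label{eq:weight}
  w(k)\ge e^{|k|/K},\qquad w(j_1-j_2+\dots+j_q)\le w(j_1)w(j_2)\cdots w(j_q).
\end{equation}
For Theorem~\ref{theo:main} we only need $w(k)=e^{|k|/K}$, whose sole purpose
is to make the solutions smooth.

The operator $U(t)$ multiplies $\hat f(k)$ by $e^{-it|k|^2/2}$, so $U$ is a
strongly continuous group of isometries of $W$. Multiplying Fourier series and
using \eqref{eq:weight}, we get
$\|f_1\bar f_2f_3\cdots f_q\|\le\|f_1\|\cdots\|f_q\|$. Hence, if
$\|f\|,\|g\|\le\rho$,
\begin{equation}\label{eq:F}
  \|F(f)\|\le\rho^q,\qquad \|F(f)-F(g)\|\le q\rho^{q-1}\|f-g\|.
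\end{equation}

\subsection{Existence result}

Set $c=(q2^q)^{-1}$ and $C=q2^{2q-1}$.

\begin{lemma}\label{lem:exist}
Let $\|\psi_0\|\le R$ and $0<T\le cR^{-2\si}$. Then \eqref{eq:nls} has a smooth
solution $\psi$ on $[0,T]$ with $\psi(0)=\psi_0$, and
\begin{equation}\label{eq:error}
  \|F(\psi(t))-F(U(t)\psi_0)\|\le CR^{4\si+1}t,\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
We have $qT(2R)^{q-1}\le1/2$, and therefore $T(2R)^q\le R$. By \eqref{eq:F}
with $\rho=2R$, the map
\begin{equation*}
  \psi\mapsto U(t)\psi_0-i\mu\int_0^tU(t-\tau)F(\psi(\tau))\,d\tau
\end{equation*}
is a contraction of the closed ball of center $0$ and radius $2R$ in
$C([0,T];W)$. Since $W$ embeds in every Sobolev space, its fixed point $\psi$
is a smooth solution of \eqref{eq:nls}. The integral equation gives
$\|\psi(t)-U(t)\psi_0\|\le(2R)^qt$, and \eqref{eq:error} follows from the
second inequality in \eqref{eq:F}.
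\end{proof}

Smooth solutions of \eqref{eq:nls} and \eqref{eq:ren} are determined by their
data, as one sees by applying Gronwall's lemma to the $L^2$ norm of the
difference of two solutions.

\subsection{Creation of the zero mode}

Call $\mathbf k=(k_1,\dots,k_q)\in(\Z^d)^q$ an \emph{interaction} if
$k_1-k_2+\dots+k_q=0$, and put
\begin{equation*}
  \Omega(\mathbf k)=\tfrac12\big(|k_1|^2-|k_2|^2+\dots+|k_q|^2\big).
\end{equation*}

\begin{proposition}\label{prop:zero}
In the setting of Lemma~\ref{lem:exist}, suppose that $\psi_0$ is a
trigonometric polynomial with $\hat\psi_0\ge0$ and $\hat\psi_0(0)=0$. Let
$\mathbf k$ be an interaction with $|\Omega(\mathbf k)|\,T\le1$. Then
\begin{equation}\label{eq:lower}
  \max_{0\le t\le T}|\hat\psi(t,0)|\ \ge\
  \frac T4\,\hat\psi_0(k_1)\cdots\hat\psi_0(k_q)-\frac{CR^{4\si+1}T^2}{w(0)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $h(t)$ and $g(t)$ be the zero modes of $F(\psi(t))$ and $F(U(t)\psi_0)$
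respectively. Taking the mean of \eqref{eq:nls} over $\T^d$ gives
$i\mu\,\partial_t\hat\psi(t,0)=h(t)$. As $\hat\psi(0,0)=0$, two integrations
yield
\begin{equation*}
  i\mu\int_0^T\hat\psi(t,0)\,dt=\int_0^T(T-t)h(t)\,dt .
\end{equation*}
By \eqref{eq:error}, $|h(t)-g(t)|\le CR^{4\si+1}t/w(0)$. Hence
\begin{equation}\label{eq:average}
  T\max_{0\le t\le T}|\hat\psi(t,0)|\ \ge\
  \RE\int_0^T(T-t)g(t)\,dt-\frac{CR^{4\si+1}T^3}{w(0)} .
\end{equation}
Now $g$ is the finite sum
\begin{equation*}
  g(t)=\sum_{\text{interactions }\mathbf j}
  \hat\psi_0(j_1)\cdots\hat\psi_0(j_q)\,e^{-i\Omega(\mathbf j)t}.
\end{equation*}
By \eqref{eq:fejer}, each term contributes a nonnegative amount to the right
side of \eqref{eq:average}. We keep only $\mathbf j=\mathbf k$. Since
$\cos(\Omega(\mathbf k)t)\ge\cos1>1/2$ on $[0,T]$, this term contributes at
least $\frac14T^2\,\hat\psi_0(k_1)\cdots\hat\psi_0(k_q)$. Dividing by $T$ gives
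\eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:proof}

\subsection{Initial data}
\label{sec:data}

For all $r,s\in\R$ and $p\in[1,\infty]$ we have
$\|f\|_{\F L^{s,p}}\le\|f\|_{\F L^{s,1}}$ and
$\|f\|_{\F L^{r,p}}\ge|\hat f(0)|$. It therefore suffices to find, for large
$n$, smooth solutions $\psi_n$ on intervals $[0,T_n]$ with
$\hat\psi_n(0,0)=0$ and
\begin{equation}\label{eq:goal}
  T_n\to0,\qquad \|\psi_n(0)\|_{\F L^{s,1}}\to0,\qquad
  \max_{0\le t\le T_n}|\hat\psi_n(t,0)|\to\infty .
\end{equation}
One then takes for $t_n$ a time at which the maximum is attained.

We begin with \eqref{eq:nls}. Let $A>0$, and let $\mathbf k$ be an interaction
whose set of entries $S=\{k_1,\dots,k_q\}$ does not contain $0$. Take
\begin{equation*}
  \psi_0(x)=A\sum_{k\in S}e^{ik\cdot x},\qquad w(k)=e^{|k|/K},\qquad
  K=\max_{k\in S}|k| .
\end{equation*}
Then $\|\psi_0\|\le R:=eqA$. Fix $\delta\in(0,1]$, depending only on $\si$, such
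that
\begin{equation}\label{eq:delta}
  \delta\le c\,(eq)^{-2\si},\qquad C(eq)^{4\si+1}\delta\le1/8 .
\end{equation}
By Lemma~\ref{lem:exist} and Proposition~\ref{prop:zero}, the solution exists on
$[0,T]$ and
\begin{equation}\label{eq:key}
  \max_{0\le t\le T}|\hat\psi(t,0)|\ge\frac18A^{2\si+1}T
  \qquad\text{whenever}\quad A^{2\si}T\le\delta\ \text{ and }\
  |\Omega(\mathbf k)|\,T\le1 .
\end{equation}

\subsection{Norm inflation in the case $d\si\ge2$}

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. We choose
\begin{equation*}
  \mathbf k=
  \begin{cases}
    n\,(e_1,\ e_1+e_2,\ e_2) &\text{if }\si=1,\ d\ge2,\\
    n\,(e_1,\ 3e_1,\ e_1,\ 3e_1,\ 4e_1,\dots,4e_1) &\text{if }\si\ge2,
  \end{cases}
\end{equation*}
where $4e_1$ occurs $2\si-3$ times. This is an interaction with
$\Omega(\mathbf k)=0$. In the first case this is clear, and in the second it
follows from
\begin{equation*}
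  1-3+1-3+4=0,\qquad 1-9+1-9+16=0 .
\end{equation*}
Let $A=\log n$ and $T_n=\delta A^{-2\si}$. For every $s<0$ we have
$\|\psi_n(0)\|_{\F L^{s,1}}\le3n^s\log n\to0$, while the lower bound in
\eqref{eq:key} equals $\frac\delta8\log n$. This proves \eqref{eq:goal}.

\subsection{Norm inflation in the cubic one-dimensional case}

We choose $\mathbf k=(n,2n,n)$, so that $\Omega(\mathbf k)=-n^2$. Let
$A=n^{2/3}\log n$ and $T_n=n^{-2}$. Then $A^2T_n\le\delta$ for large $n$. For
every $s<-2/3$ we have $\|\psi_n(0)\|_{\F L^{s,1}}\le2n^{s+2/3}\log n\to0$,
while the lower bound in \eqref{eq:key} equals $\frac18(\log n)^3$. Again
\eqref{eq:goal} holds.

\subsection{Norm inflation for the renormalized equation}
\label{sec:ren}

Let $\psi$ be a smooth solution of \eqref{eq:nls} with $\si=1$. Multiplying the
equation by $\bar\psi$, integrating, and taking imaginary parts shows that
$m=(2\pi)^{-d}\int_{\T^d}|\psi|^2dx$ is constant in time. Consequently
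$e^{2i\mu mt}\psi$ solves \eqref{eq:ren}. Its Fourier coefficients have the same
moduli as those of $\psi$, so \eqref{eq:goal} carries over to \eqref{eq:ren}.
This completes the proof of Theorem~\ref{theo:main}. \qed

\section{Proof of Theorem~\ref{theo:half}}
\label{sec:half}

Let $d=\si=1$. We now use two large modes at very high frequencies to transfer a
fixed fraction of a smaller third mode to the frequency $0$. Put
\begin{equation*}
  M=2n,\qquad N=3^n,\qquad A=\sqrt{MN},\qquad B=\sqrt M,
\end{equation*}
and
\begin{equation*}
  \psi_n(0,x)=Be^{iMx}+Ae^{i(M+N)x}+Ae^{iNx}.
\end{equation*}
For every $s<-1/2$,
\begin{equation*}
  \|\psi_n(0)\|_{\F L^{s,1}}\le M^{s+1/2}+2M^{1/2}N^{s+1/2}\to0 .
\end{equation*}
The interaction $\mathbf k=(M,M+N,N)$ has $\Omega(\mathbf k)=-MN=-A^2$.

The two large modes have odd frequencies, so by themselves they cannot create
the zero mode. We record this in the weight
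\begin{equation*}
  w(k)=e^{|k|/(M+N)}\times
  \begin{cases}
    A/B&\text{if $k$ is even},\\
    1&\text{if $k$ is odd}.
  \end{cases}
\end{equation*}
It satisfies \eqref{eq:weight}, because $A/B\ge1$ and $j_1-j_2+j_3$ can be even
only if one of $j_1,j_2,j_3$ is even. Moreover $\|\psi_n(0)\|\le R:=3eA$ and
$w(0)=A/B$.

Let $T_n=\delta A^{-2}$, with $\delta$ as in \eqref{eq:delta} for $q=3$. Then
$T_n\to0$, $T_n\le cR^{-2}$, and $|\Omega(\mathbf k)|\,T_n=\delta\le1$.
Proposition~\ref{prop:zero} gives
\begin{equation*}
  \max_{0\le t\le T_n}|\hat\psi_n(t,0)|\ \ge\
  \frac{T_n}4BA^2-C(3eA)^5T_n^2\,\frac BA
  =\Big(\frac14-C(3e)^5\delta\Big)\delta B\ \ge\ \frac\delta8\sqrt{2n}.
\end{equation*}
Thus \eqref{eq:goal} holds for \eqref{eq:nls}, and by
Subsection~\ref{sec:ren} also for \eqref{eq:ren}. \qed

\end{document}
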